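# Long-Lived Chiral Edge States in an Arbitrarily Long Synthetic Dimension of Atomic Trap States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The levels of a shaken atomic trap can serve as one direction of a quantum Hall system. Existing proposals reach some tens of sites, allow defects only at the upper edge, and are limited by trap anharmonicity. We construct a single-frequency potential whose rotating-wave Hamiltonian has exactly uniform hopping, an abrupt edge at any level $N$, and defects on any chosen sites or links. Its amplitude is bounded independently of $N$. For the full time-dependent Schrödinger equation, we prove that edge wave-packets pass strong defects and weak smooth disorder while keeping their chiral velocity. This holds uniformly in $N$, for times up to $J^{-1}\exp(c\sqrt{\omega/J})$, where $\omega$ is the trap frequency and $J$ the hopping. The result extends to weakly anharmonic traps without a compensating potential. For a Gaussian beam, the admissible number of sites grows as the square of the waist.

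## I. Introduction

Synthetic dimensions, in which coupled atomic states act as lattice sites, have given direct access to the chiral edge states of quantum Hall systems [1,2]. With internal states, the atom fixes the number of sites. The motional levels of a trap form a much longer ladder, which resonant shaking turns into a lattice [3], as has been demonstrated experimentally [4].

Reid *et al.* [5] proposed combining this ladder with a real dimension to realise the coupled wire model [6,7]. A box potential supplies a tunable upper edge, and their simulations show chiral orbits in systems of up to about fifty sites. In that scheme the hopping grows as $\sqrt\lambda$ with the level index $\lambda$, which tilts the bulk bands. The sharpest upper edge extends over three or four sites, and defects must be attached to it. The authors leave open how to place defects elsewhere, and how to overcome anharmonicity in much longer systems. Later work uses the same box with a drive whose hopping is approximately uniform [8].

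In this paper, we address both problems and prove that the chiral motion is robust. We first construct a uniform strip of any length, with abrupt edges and freely placed defects, at an amplitude that does not grow with the length. We then show that each edge is protected for an exponentially long time by only the $d$ levels on either side of it. The trap spectrum therefore needs to be nearly linear only near the edges. Across the sample it may bend by much more than the bulk gap.

Several ingredients are known. Guo and Peano [9] showed how to obtain general oscillator Hamiltonians from shaped potentials in the rotating-wave approximation (RWA), and Xu and Guo [10] added perturbative corrections. Our site and link profiles are instances of that construction. They are also the pattern functions of homodyne tomography [11], whose norms have been estimated in statistics [12]. Stability of static edge currents was proved by commutator methods in Refs. [13,14], on which Lemma 1(b) is modelled. Exponentially slow heating is known for driven lattice systems with bounded local terms [15]. In the continuum, Floquet gaps are only effective and edge states can radiate [16]. What we add is a bounded uniform drive, explicit level-independent amplitude bounds, and a long-time transport theorem that covers unbounded kinetic energy and anharmonic traps. All results are analytic and concern non-interacting atoms.

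### Outline

Section II introduces the driven trap and the target model. Section III constructs the edges and impurities, and Section IV adapts them to anharmonic traps. Section V gives the main result on the full dynamics, and Section VI concludes. The longer proofs are in the Appendices.

## II. Scheme

### A. The driven trap

We set $\hbar=1$, measure $x$ in units of $x_{\rm ho}=(m\omega)^{-1/2}$, and write $p$ for the momentum along $y$. The Hamiltonian is

$$H(t)=\omega h+K+V_0(x,y)+\big[V_1(x,y)e^{i\omega t}+{\rm c.c.}\big],\tag{1}$$

with $h=-\frac12\partial_x^2+U(x)$ and $K=p^2/2m$. We call $A=\|V_0\|_\infty+2\|V_1\|_\infty$ the amplitude. Throughout, $V_0$ and $V_1$ contain only wave numbers in $[-Q,Q]$ along $y$.

Let $h|\lambda\rangle=\mathcal E_\lambda|\lambda\rangle$ for $\lambda=0,1,\dots$. In the harmonic trap, $U=x^2/2$, these states are the Hermite functions $\psi_\lambda$. Keeping the resonant terms gives

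$$H_{\rm eff}=K+\sum_\lambda\big[\omega(\mathcal E_\lambda-\lambda-\tfrac12)+\langle\lambda|V_0|\lambda\rangle\big]|\lambda\rangle\langle\lambda|+\sum_\lambda\big[\langle\lambda-1|V_1|\lambda\rangle\,|\lambda-1\rangle\langle\lambda|+{\rm h.c.}\big].\tag{2}$$

Each level is thus a wire along $y$. We refer to the coupling between wires $\lambda-1$ and $\lambda$ as link $\lambda$.

### B. Edge modes of the coupled wire model

The target is

$$H_{\rm edge}=K-J\sum_\lambda\big[e^{i\phi y}|\lambda-1\rangle\langle\lambda|+{\rm h.c.}\big],\qquad 0<\phi\le Q.\tag{3}$$

For the lower edge, located at $\lambda=-\frac12$, the wires are $\lambda\ge0$. For the upper edge, at $N-\frac12$, the sum runs over all integers $\lambda\le N-1$, and the wires $\lambda\ge N$ are uncoupled. The reflection $(\lambda,y)\to(N-1-\lambda,-y)$ exchanges the coupled parts of the two models.

The momentum $k=p+\phi\lambda$ is conserved. Let $e_0(k)$ be the lowest band of the lower-edge model, and let $(E_-,E_+)$ be the first gap of the infinite bulk.

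By a *defect* we mean a finite sum

$$D=\sum_\lambda u_\lambda(y)|\lambda\rangle\langle\lambda|+\sum_\lambda\big[j_\lambda(y)|\lambda-1\rangle\langle\lambda|+{\rm h.c.}\big],\tag{4}$$

where the $u_\lambda$ are real, and all coefficients obey the band limit $Q$ and vanish as $|y|\to\infty$. Their strength is arbitrary.

**Lemma 1.** *Let $J\ge3\phi^2/2m$.*

*(a) The interval $I=(e_0(0),\min\{E_+,0\})$ is non-empty and lies in the bulk gap. At each $E\in I$, each edge has exactly one mode. Its group velocity $v$ is negative on the lower edge and positive on the upper edge.*

*(b) Suppose $E\in I$ is not an eigenvalue of $H_*=H_{\rm edge}+D$. Let $P_\eta$ project onto the edge band at momenta within $\eta\phi$ of this mode. If $\chi_n$ is a bounded sequence with $(H_*-E)\chi_n\to0$, then $(1-P_\eta)\chi_n\to0$ for every $\eta>0$. For any two such sequences, $\langle\chi_n'|(p/m-v)|\chi_n\rangle\to0$.*

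The proof is in Appendix B. The eigenvalue condition excludes at most countably many energies.

## III. Engineering Sharp Edges and Impurities in Synthetic Space

In this section the trap is harmonic.

### A. Addressing single sites and links

We start from the standard matrix elements

$$c_\lambda(k)=\langle\lambda|\cos kx|\lambda\rangle=e^{-k^2/4}L_\lambda(k^2/2),$$

$$s_\lambda(k)=\langle\lambda-1|\sin kx|\lambda\rangle=\frac{k}{\sqrt{2\lambda}}e^{-k^2/4}L^{(1)}_{\lambda-1}(k^2/2),$$

and define site and link profiles

$$f_\lambda(x)=\int_0^\infty k\,c_\lambda(k)\cos kx\,dk,\qquad g_\lambda(x)=\int_0^\infty k\,s_\lambda(k)\sin kx\,dk.\tag{5}$$

For the bulk drive we take

$$F(x)=\sqrt{\frac2\pi}\int_{1/4}^\infty\frac{S_\alpha(x)}{\sqrt{\tau(\alpha)}}\,d\alpha,\tag{6}$$

where

$$S_\alpha(x)=\int_0^\infty k^2e^{-\alpha k^2}\sin kx\,dk,\qquad\tau(\alpha)=\ln\frac{4\alpha+1}{4\alpha-1}.$$

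**Theorem 1.** *For all sites and links,*

$$\langle\mu|f_\lambda|\mu\rangle=\delta_{\lambda\mu},\qquad\langle\mu-1|g_\lambda|\mu\rangle=\delta_{\lambda\mu},\qquad\langle\mu-1|F|\mu\rangle=1,\tag{7}$$

*and*

$$\|f_\lambda\|_\infty\le2\sqrt2,\qquad\|g_\lambda\|_\infty\le4,\qquad\|F\|_\infty<2.\tag{8}$$

The proof is in Appendix A. Any profile with unit hopping has supremum at least one, so $F$ is within a factor of two of the smallest possible amplitude.

### B. Building the strip

For a length $N$, a wall thickness $d$ and defects as in Eq. (4), we choose

$$V_0=\sum_\lambda u_\lambda(y)f_\lambda(x),\qquad V_1=-Je^{i\phi y}\Big[F(x)-\sum_{\lambda=N}^{N+d-1}g_\lambda(x)\Big]+\sum_\lambda j_\lambda(y)g_\lambda(x).\tag{9}$$

By Eq. (7), $H_{\rm eff}$ contains an exactly uniform strip on the wires $0,\dots,N-1$, followed by $d$ cut links, together with exactly the prescribed defects. These may sit on either edge or in the bulk. Weighting the terms of the wall gives any softer profile.

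By Eq. (8),

$$A\le(4+8d)J+2\sqrt2\sum_\lambda\|u_\lambda\|_\infty+8\sum_\lambda\|j_\lambda\|_\infty.\tag{10}$$

This bound depends neither on $N$ nor on where the defects are. One cut link would end the strip within the RWA. The thicker wall is there to suppress leakage beyond that approximation.

### C. The required optical resolution

Since $\alpha\ge1/4$ in Eq. (6), the spatial spectrum of $F$ has a Gaussian tail. The bulk and the lower edge therefore need only a fixed resolution. The spectrum of the wall extends to the Laguerre turning point, $k\approx2\sqrt{2(N+d)}$.

Growth as $\sqrt N$ is unavoidable at fixed amplitude. The ladder relations give

$$(\psi_{N-1}^2)'=\sqrt{2N-2}\,\psi_{N-2}\psi_{N-1}-\sqrt{2N}\,\psi_{N-1}\psi_N.$$

If link $N-1$ has strength $J$ and link $N$ vanishes, integration by parts yields $\|\partial_xV_1\|_\infty\ge J\sqrt{2N-2}$. For a profile with largest wave number $k_{\max}$, Bernstein's inequality $\|\partial_xV_1\|_\infty\le k_{\max}\|V_1\|_\infty$ then forces

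$$k_{\max}\ge\frac{J\sqrt{2N-2}}{\|V_1\|_\infty}.\tag{11}$$

## IV. Adapting the Scheme to an Anharmonic Trap

Let $x_N=\sqrt{2N+1}$. We consider continuous even traps with

$$U(x)=\tfrac12x^2\big[1+a(x/x_N)\big]\quad(|x|\le3x_N),\qquad\|a\|_{C^4[-3,3]}\le b,\tag{12}$$

and $U(x)\ge U(3x_N)$ further out. The trap may have finite depth. The number $b$ measures the *relative* anharmonicity over the sample.

Even for small $b$, the levels can shift by $O(bN)$ and the eigenfunctions can be far from the $\psi_\lambda$. We leave the trap as it is and deform the profiles, using the comparison-equation coordinate of Refs. [17]. Fix $E_*=U(x_t)$ by

$$\int_{-x_t}^{x_t}\sqrt{2(E_*-U)}\,dx=\pi(N+\tfrac12),$$

and let $\zeta(x)$ be the odd increasing solution of

$$(x_N^2-\zeta^2)\,\zeta'^2=2(E_*-U),\qquad\zeta(x_t)=x_N.\tag{13}$$

We replace $x$ by $\zeta(x)$ in Eq. (9) for $|x|\le5x_N/2$, and set $V_0=V_1=0$ outside. The bound (10) is unchanged.

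**Lemma 2.** *Let $N\ge4d$, and let $\beta=bd+1/N$ be sufficiently small. For each edge there is a constant $\mathcal E$ such that $\mathcal E_\lambda=\mathcal E+\lambda+O(\beta)$ for all levels within $d+1$ of that edge. With suitable signs for $|\lambda\rangle$, the matrix elements of the deformed potentials between these levels differ from their harmonic values by $O(A\beta)$. The implied constants are absolute.*

The proof is in Appendix C. The errors involve $bd$, and not $bN$.

## V. Chiral Motion in the Full Dynamics

### A. Exponentially long times

We now add disorder to the designed potential. It may be any perturbation of $V_0$ and $V_1$ with amplitude $w$ that obeys the band limit along $y$. It need not decay at infinity.

**Theorem 2.** *Fix $m,\phi,Q$ and $J\ge3\phi^2/2m$, and fix one defect for each edge, at a given position relative to that edge. Choose an edge, an energy $E\in I$ that is not an eigenvalue of its $H_*$, and a tolerance $0<\eta<1$. There are constants $c,\epsilon_0,d_0,\ell>0$, depending only on these data, with the following property.*

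*Let $d\ge d_0$ be even, let $N\ge4d$, and suppose that*

$$\frac{Jd^2}{\omega}+\frac wJ+\frac\omega J\Big(bd+\frac1N\Big)\le\epsilon_0,\tag{14}$$

*where the last term is omitted for a harmonic trap. Let $\psi(t)$ evolve under the full Hamiltonian (1), from a normalised state on the levels within $d/2$ of the edge that satisfies $\|(H_*-E)\psi(0)\|\le\epsilon_0J$. Then, for all $0\le t\le e^{cd}/J$:*

*(a) The packet stays in the edge mode. There is a state $\chi(t)$ on the same levels such that*

$$\Big\|\psi(t)-\sum_\lambda e^{-i\lambda\omega t}|\lambda\rangle\chi_\lambda(t)\Big\|\le\eta,\qquad\|(1-P_\eta)\chi(t)\|\le\eta.$$

*(b) The packet moves at the clean group velocity. For every interval $Y$,*

$${\rm Prob}_t\big[{\rm dist}(y-vt,Y)\le\ell+\eta|v|t\big]\ \ge\ {\rm Prob}_0[y\in Y]-\eta.\tag{15}$$

The proof is in Appendix D. For an admissible initial state, take a clean edge packet that is narrow in $k$, place it far upstream of the defect, and truncate it in $\lambda$. The truncation error tends to zero as $d$ grows. Equation (15) then shows that the packet passes the defect and continues in the same direction.

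The theorem has three consequences.

1. **Length.** In a harmonic trap, one choice of $J,\omega,d$, and so one amplitude bound, works for every $N\ge4d$.
2. **Lifetime.** Taking $d$ to be a small multiple of $\sqrt{\omega/J}$ gives chiral motion for a time $J^{-1}\exp(c'\sqrt{\omega/J})$.
3. **Anharmonicity.** A Gaussian beam of waist $Wx_{\rm ho}$ has $U=\frac14W^2(1-e^{-2x^2/W^2})$, so $b=O(N/W^2)$. For large $W$, Eq. (14) admits $N$ up to a constant times $W^2J/(\omega d)$. By comparison, the first-order quartic shift is of order $\omega N^2/W^2$, and keeping it below $J$ would restrict $N$ to order $W\sqrt{J/\omega}$.

### B. Closed orbits and bulk defects

Theorem 2 concerns straight edges. For other geometries in a harmonic trap, standard averaging combined with Eq. (10) gives a shorter-time bound that is also independent of $N$. Add $\frac12m\omega_y^2y^2$ to both $H$ and $H_{\rm eff}$. For a normalised state with $\bar E=\langle H_{\rm eff}\rangle$,

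$$\big\|\psi(t)-e^{-i\omega ht}e^{-iH_{\rm eff}t}\psi(0)\big\|\le\frac{2\pi A}{\omega}\Big[1+t\Big(2A+\frac{Q^2}{2m}+Q\sqrt{\frac{2(\bar E+A)}m}\Big)\Big].\tag{16}$$

To derive this, let $M(t)$ be the potential of Eq. (1) in the rotating frame, and let $\bar M$ be its time average. The operator $S(t)=\int_0^t(M-\bar M)$ is periodic, with $\|S\|\le2\pi A/\omega$. If $\chi$ evolves under $H_{\rm eff}$, then $(1-iS)\chi$ solves the rotating-frame equation with residual $i([K,S]+MS-S\bar M)\chi$. Bernstein's inequality gives $\|\partial_y^nS\|\le Q^n\|S\|$, and energy conservation gives $\|p\chi\|^2\le2m(\bar E+A)$. Integrating the residual proves Eq. (16).

## VI. Conclusions

We have shown that a shaken trap can realise a uniform quantum Hall strip of any length, with abrupt edges and defects at any position, using a potential whose amplitude does not grow with the length. Its edge states propagate chirally in the full dynamics for exponentially long times. The protection is local in the synthetic dimension, so the tolerated relative anharmonicity does not shrink as the strip grows.

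Theorem 2 is asymptotic. Its thresholds come partly from a compactness argument, and we do not claim that the parameters of Ref. [4] meet them. It assumes packets that are narrow in energy and disorder that is smooth along $y$. In anharmonic traps we control the model only near the edges. The sharp wall is also optically demanding: for $x_{\rm ho}=0.76\,\mu$m, as in Ref. [5], cutting link 18 already involves spatial periods of about $0.4\,\mu$m. Lighter atoms or weaker traps would relax this. Natural next steps are to include interactions and to extend the long-time result around corners.

## Appendix A: Proof of Theorem 1

**Matrix elements.** By Laguerre orthogonality, $\{c_\lambda\}$ and $\{s_\lambda\}$ are each orthonormal for the measure $k\,dk$ on $(0,\infty)$. This gives the first two identities in Eq. (7).

With $\sigma=2\alpha+\frac12$, the Laplace transform of $uL^{(1)}_{\mu-1}(u)$ gives

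$$\langle\mu-1|S_\alpha|\mu\rangle=\sqrt{2\mu}\,\frac{(\sigma-1)^{\mu-1}}{\sigma^{\mu+1}}=\sqrt{\frac\mu2}\,e^{-\mu\tau}\Big|\frac{d\tau}{d\alpha}\Big|.$$

Hence $\langle\mu-1|F|\mu\rangle=\sqrt{\mu/\pi}\int_0^\infty\tau^{-1/2}e^{-\mu\tau}d\tau=1$. The next estimate justifies the exchange of integrals.

**Bound on $F$.** We have $\tau\ge1/(2\alpha)$ and $S_\alpha(x)=\alpha^{-3/2}S_1(x/\sqrt\alpha)$. Taking absolute values in Eq. (6) gives

$$|F(x)|\le\frac4{\sqrt\pi}\int_0^\infty|S_1(\xi)|\frac{d\xi}{\xi}.$$

For $\xi\le\frac12$, use $|S_1(\xi)|\le\xi/2$. For $\xi\ge\frac12$, use Cauchy–Schwarz and the Plancherel value $\int_0^\infty S_1^2=3\pi^{3/2}/2^{13/2}<0.185$. The result is $|F|\le(4/\sqrt\pi)(\frac14+\sqrt{0.37})<2$.

**Bound on $f_\lambda$.** Put $z=z_\lambda=\int_0^\infty c_\lambda(k)\sin kx\,dk$, so that $z'=f_\lambda$. Let $\nu=2\lambda+1$ and $q=\nu-x^2$. Laguerre's equation reads $(kc_\lambda')'+(\nu k-k^3/4)c_\lambda=0$, and its cosine transform is

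$$z'''+4qz'+2q'z=0.\tag{A1}$$

The initial values are $z(0)=z''(0)=0$ and $z'(0)=\int_0^\infty e^{-u/2}L_\lambda(u)\,du=2(-1)^\lambda$. Equation (A1) therefore has the first integral

$$z'^2-2zz''-4qz^2=4.\tag{A2}$$

Products of solutions of $\varphi''+q\varphi=0$ solve Eq. (A1). Thus $z=\pm2\varphi_1\varphi_2$, where $(\varphi_1,\varphi_1')=(\nu^{-1/4},0)$ and $(\varphi_2,\varphi_2')=(0,\nu^{1/4})$ at $x=0$.

We apply Sonin's classical monotonicity argument. On $0\le x<\sqrt\nu$, set $Y=q^{1/4}(\varphi_1\cos\theta+\varphi_2\sin\theta)$ and $\xi=\int_0^x\sqrt q$. Then

$$Y_{\xi\xi}+\rho Y=0,\qquad\rho=1+\frac1{2q^2}+\frac{5x^2}{4q^3}.$$

Since $\rho$ increases, $Y^2+Y_\xi^2/\rho$ is non-increasing, and its initial value is at most one. So $Y^2\le1$ for every $\theta$, which means $\sqrt q(\varphi_1^2+\varphi_2^2)\le1$. Hence

$$qz^2\le1.\tag{A3}$$

This extends to $x<0$ by parity and is trivial where $q\le0$. As $f_\lambda$ vanishes at infinity, $|f_\lambda|$ is largest at a point where $z''=0$. There, Eqs. (A2) and (A3) give $f_\lambda^2\le8$.

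**Bound on $g_\lambda$.** The Laguerre recurrences give

$$ks_\lambda=\sqrt{2\lambda}\,(c_{\lambda-1}-c_\lambda)=-\frac{kc_\lambda'+k^2c_\lambda/2}{\sqrt{2\lambda}}.$$

Taking sine transforms,

$$g_\lambda=\sqrt{2\lambda}\,(z_{\lambda-1}-z_\lambda)=\frac{z''/2+xz'+z}{\sqrt{2\lambda}}.$$

With Eq. (A1), the second form yields $g_\lambda'=2xg_\lambda-2\sqrt{2\lambda}f_\lambda$. Consider a point where $|g_\lambda|$ is largest.

- If $x^2\ge\lambda$, then $|g_\lambda|=\sqrt{2\lambda}\,|f_\lambda/x|\le4$.
- If $x^2\le\lambda$ and $\lambda\ge2$, Eq. (A3) gives $|g_\lambda|\le\sqrt{2\lambda}\,[(\lambda-1)^{-1/2}+(\lambda+1)^{-1/2}]\le2+\sqrt2$.
- If $\lambda=1$, then $|g_1|\le\int_0^\infty ks_1\,dk=\sqrt{2\pi}$. ∎

## Appendix B: Proof of Lemma 1

**(a)** The uncoupled wires have non-negative spectrum, so by reflection it suffices to treat the lower edge. At fixed $k$, Eq. (3) is a Jacobi matrix with diagonal $E_R(\lambda-k/\phi)^2$ and hopping $-J$, where $E_R=\phi^2/2m$.

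On $\lambda\in\mathbb Z$ these matrices are the Bloch Hamiltonians of $-E_R\partial_\theta^2-2J\cos\theta$. By Floquet theory [18], $E_-$ and $E_+$ are their two lowest eigenvalues at $k=\phi/2$. Restriction to $\lambda\ge0$ can only raise eigenvalues, so every band other than $e_0$ lies at or above $E_+$.

For $k<0$ we have $e_0'(k)=\langle k-\phi\lambda\rangle/m<0$, and $e_0\to\infty$ as $k\to-\infty$.

At $k=0$, the trial vector $(2,2,1)/3$ gives $e_0(0)\le(8E_R-12J)/9\le-J$. The normalised ground state $\xi$ satisfies $-J\xi_1=e_0(0)\xi_0$. Thus $\xi_0^2\le\frac12$, and so $\langle\lambda\rangle\ge\frac12$. Using $\xi$ as a trial vector,

$$e_0(\kappa\phi)\le e_0(0)+E_R\,\kappa(\kappa-1)\le e_0(0)\qquad(0\le\kappa\le1).$$

Shifting a trial vector by one site shows that $e_0(k+\phi)\le e_0(k)$. Hence $e_0(k)\le e_0(0)$ for all $k\ge0$. In particular, $E_-\le e_0(\phi/2)\le e_0(0)$.

The bulk eigenvector for $E_+$ has one node and is odd about $\lambda=\frac12$. Its restriction to $\lambda\ge1$ is an eigenvector of the half-line matrix at $k=-\phi/2$, with an extra potential $+J$ on the first site. Therefore $E_+\ge e_0(-\phi/2)>e_0(0)$. This proves (a).

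**(b)** The sequence is bounded in the graph norm of $H_*$. Any weak limit point solves $(H_*-E)\chi=0$, so $\chi_n\to0$ weakly in that norm. The operator $D(K+1)^{-1}$ is compact, because $D$ involves finitely many wires and decays in $y$. Hence $D\chi_n\to0$, and so $(H_{\rm edge}-E)\chi_n\to0$.

By the estimates in (a), $H_{\rm edge}-E$ has a bounded inverse on the range of $1-P_\eta$. Thus $(1-P_\eta)\chi_n\to0$ in graph norm, which also controls $p$. By the Feynman–Hellmann theorem, $P_\eta(p/m)P_\eta$ is multiplication by the slope of the edge band. Letting $\eta\to0$ proves the last claim. ∎

## Appendix C: Proof of Lemma 2

**The coordinate.** Put $X=x/x_N$, $X_t=x_t/x_N$ and $\mathcal U(X)=X^2(1+a(X))$. Comparing the action with those of $(1\pm b)X^2$ gives $X_t=1+O(b)$. On $[-\frac12,\frac52]$, write $\mathcal U(X_t)-\mathcal U(X)=(X_t-X)G(X)$. Then $G=1+X+O(b)$ in $C^3$. Define

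$$\Phi(X)=(X_t-X)\Big[\int_0^1\sqrt{\sigma\,G\big(X_t+\sigma(X-X_t)\big)}\,d\sigma\Big]^{2/3},$$

which satisfies $\frac94\Phi\Phi'^2=\mathcal U(X_t)-\mathcal U(X)$.

The corresponding function $\Phi_0$ for $a=0$ is smooth on $(-1,\infty)$, with $\Phi_0'<0$. Since $\Phi=\Phi_0+O(b)$ in $C^3$, we have $Z=\Phi_0^{-1}\circ\Phi=X+O(b)$ in $C^3$. The function $\zeta=x_NZ(x/x_N)$ solves Eq. (13). The choice of $E_*$ gives $Z(0)=0$, so $Z$ is odd near zero by uniqueness and extends oddly. With $s=\zeta'^{-1/2}$,

$$\zeta'=1+O(b),\qquad\zeta-x=O(b|x|),\qquad s''/s=O(b/N).$$

Let $Tf=s\,(f\circ\zeta)$, and let $h_0$ be the harmonic Hamiltonian. Direct differentiation gives

$$(h-E_*)Tf=\zeta'^2\,T\big[(h_0-N-\tfrac12)f\big]-\frac{s''}{2s}Tf.\tag{C1}$$

**Eigenvalues.** Choose a smooth partition $\theta_1^2+\theta_2^2=1$, with $\theta_1=1$ for $|x|\le2x_N$ and $\theta_1=0$ for $|x|\ge9x_N/4$. On the support of $\theta_2$ the potential exceeds $3N$. The localisation identity

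$$h=\sum_i\big(\theta_ih\theta_i-\tfrac12\theta_i'^2\big)$$

and the min–max principle show that Dirichlet conditions near $\pm5x_N/2$ move the eigenvalues below $2N$ by only $O(1/N)$. The same holds for the harmonic comparison potentials.

In this box, Eq. (C1) gives

$$\langle Tf|(h-E_*)|Tf\rangle=\langle f|(h_0-N-\tfrac12)|f\rangle+O(b/N)\|f\|^2,$$

while $\|Tf\|^2=(1+O(b))\|f\|^2$. By min–max, for $\lambda\le N+d$,

$$\mathcal E_\lambda=E_*+(\lambda-N)(1+O(b))+O(1/N).$$

This is the claim at the upper edge. Comparison with $(1\pm b)x^2/2$ gives $\mathcal E_\lambda=(\lambda+\frac12)(1+O(b))+O(1/N)$, which is the claim at the lower edge.

**Eigenfunctions.** For $\lambda\le5N/4$, errors from the cutoff $\theta_1$ are exponentially small in $N$. Near the upper edge, Eq. (C1) shows that $\theta_1T\psi_\lambda$ is an approximate eigenvector with error $O(\beta)$.

Near the lower edge, $\theta_1\psi_\lambda$ is an approximate eigenvector with error $O(\beta)$, since $b\|x^2\psi_\lambda\|=O(bd)$. It differs from $\theta_1T\psi_\lambda$ by $O(b+b\|x\psi_\lambda'\|)=O(bd)$.

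The level spacing is close to one, so $|\lambda\rangle=\theta_1T\psi_\lambda+O(\beta)$ at both edges. Finally,

$$T\psi_\lambda\,T\psi_\mu\,V_i(\zeta)\,dx=\psi_\lambda\psi_\mu V_i\,\zeta'^{-2}\,d\zeta,$$

and $\zeta'^{-2}=1+O(b)$. This gives the matrix elements. ∎

## Appendix D: Proof of Theorem 2

Set $J=1$ and write $\epsilon=\epsilon_0$, which will be chosen small. Constants $C$ depend only on the fixed data. Equations (10) and (14) give

$$A\le Cd,\qquad\omega\ge d^2/\epsilon,\qquad A^2/\omega\le C\epsilon.$$

Let $\mathcal W$ be the $2d$ integers within $d$ of the chosen edge, and let $\Omega$ be those within $d/2$. Subtract the constant $\mathcal E$ from $h$, with $\mathcal E=\frac12$ in the harmonic case.

**1. Extended space.** Let $\Pi$ project onto $|p|\le p_c=\sqrt{m\omega}$, so that $K\le\omega/2$ on its range. We use a truncated version of Sambe's space [19], $\bigoplus_{r\in\mathcal W}\Pi L^2(\mathbb R^2)$, and call $r$ the rung. Define $\mathcal K=\mathcal K_0+\mathcal V$ by

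$$(\mathcal K_0\Psi)_r=[\omega(h-r)+K]\Psi_r,\qquad(\mathcal V\Psi)_r=\Pi\big(V_0\Psi_r+V_1\Psi_{r+1}+V_1^*\Psi_{r-1}\big).$$

The operator $\mathcal V$ has norm at most $A$. It changes $r$ by at most one and $p$ by at most $Q$.

Let $R$ project rung $r$ onto level $|r\rangle$, with $R=0$ on rungs $r<0$. We identify its range with states on the wires in $\mathcal W$. Theorem 1, Lemma 2 and Eq. (14) give

$$R\mathcal KR=\Pi\,1_{\mathcal W}H_*1_{\mathcal W}\,\Pi+O(\epsilon).\tag{D1}$$

The rest of the spectrum of $h$ is at least $3/4$ away from $r$. Hence $|\mathcal K_0|\ge\omega/4$ on the range of $R^\perp=1-R$. The same bound holds wherever $|p|\ge3p_c/4$, since there $K\ge9\omega/32$.

Let $P$ be the spectral projector of $\mathcal K$ for $[E-\sqrt\epsilon,E+\sqrt\epsilon]$. As $|E|\le2$, we have $\|\mathcal KP\|\le3$. Suppose $X$ is a projector that commutes with $\mathcal K_0$, that $|\mathcal K_0|\ge\omega/4$ on its range, and that $X\mathcal V=X\mathcal VX'$ for a projector $X'$. From

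$$\mathcal K_0XP=XP\,\mathcal KP-X\mathcal VX'P$$

we obtain, for $\omega\ge24$,

$$\|XP\|\le\frac{8A}\omega\|X'P\|.\tag{D2}$$

In particular, $\|R^\perp P\|\le8A/\omega$.

**2. Decay in momentum.** Let $X_n$ project onto $|p|>p_c-nQ$. For small $\epsilon$ we have $dQ\le p_c/4$. We can therefore apply Eq. (D2) with $X=X_n$ and $X'=X_{n+1}$ for $n=1,\dots,d$. This gives

$$\|X_1P\|\le(8A/\omega)^d\le2^{-d}.\tag{D3}$$

**3. Decay away from the edge.** Call the rungs at distance between $d/4$ and $3d/4$, on one side of the edge, a corridor. For large $d$, both corridors avoid the defect. On wire states in a corridor, $H_*$ acts as the bulk Hamiltonian or as $K$. For such states,

$$\|(H_*-E)\chi\|\ge\Delta\|\chi\|,\qquad\Delta=\min\{E-E_-,\,E_+-E,\,-E\}>0.$$

Let $0\le\gamma(r)\le1$ be supported in an interval $S$ of a corridor, with steps of at most $1/L$. Write $S^n$ for $S$ enlarged by $n$ rungs on each side. By Eq. (D1),

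$$(H_*-E)\gamma RP=[R\mathcal KR,\gamma]P+\gamma R(\mathcal K-E)P-\gamma R\mathcal VR^\perp P+(1-\Pi)H_*\gamma RP+O(\epsilon)\gamma RP.\tag{D4}$$

The first four terms on the right are bounded as follows.

- The commutator is at most $(3/L)\|1_{S^1}P\|$, because the resonant hoppings there are at most $1+C\epsilon$.
- The second term is at most $\sqrt\epsilon\,\|1_SP\|$.
- The third is at most $(8A^2/\omega)\|1_{S^2}P\|$, by Eq. (D2) with $X=1_{S^1}R^\perp$.
- The fourth is at most $2\|1_SX_1P\|\le(16A/\omega)\|1_{S^1}P\|$.

Equation (D2) also gives $\|\gamma R^\perp P\|\le(8A/\omega)\|1_{S^1}P\|$. For $L=\lceil12/\Delta\rceil$ and small $\epsilon$, it follows that

$$\|\gamma P\|\le\Big(\frac3{L\Delta}+C\sqrt\epsilon\Big)\|1_{S^2}P\|\le\tfrac12\|1_{S^2}P\|.$$

Take $\gamma=1$ on an interval $B$, falling linearly to zero over $L$ rungs. Then $\|1_BP\|\le\frac12\|1_{B^{L+2}}P\|$. We iterate this outward from the middle of each corridor. For the four rungs on either side of the two boundaries of $\Omega$, the result is

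$$\|1_{\{r\}}P\|\le Ce^{-c_1d},\qquad c_1>0.\tag{D5}$$

**4. An approximate solution.** The assumption on $\psi(0)$ implies $\|K\psi(0)\|\le C$, so $\|(1-\Pi)\psi(0)\|\le C/\omega$. Regard $\Phi=\Pi\psi(0)$ as a vector in the range of $R$. Equation (D1) gives $R(\mathcal K-E)\Phi=O(\epsilon)$. The corrected vector $\Phi'=\Phi-\mathcal K_0^{-1}R^\perp\mathcal V\Phi$ lies within $4A/\omega$ of $\Phi$, and

$$(\mathcal K-E)\Phi'=R(\mathcal K-E)\Phi-(\mathcal V-E)\mathcal K_0^{-1}R^\perp\mathcal V\Phi=O(\epsilon).$$

Hence $\|(1-P)\Phi\|\le C\sqrt\epsilon$. Define

$$\Psi(t)=e^{-i\mathcal Kt}P\Phi,\qquad\tilde\psi(t)=\sum_{r\in\Omega}e^{-ir\omega t}\Psi_r(t),\qquad\chi(t)=1_\Omega R\Psi(t).$$

By Eq. (D2) and Cauchy–Schwarz,

$$\tilde\psi=\sum_\lambda e^{-i\lambda\omega t}|\lambda\rangle\chi_\lambda+\xi,\qquad\|\xi\|\le8A\sqrt d/\omega\le C\epsilon.\tag{D6}$$

In particular, $\tilde\psi(0)=\psi(0)+O(\sqrt\epsilon)$.

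Write $V(t)$ for the potential in Eq. (1). The residual $(i\partial_t-H(t))\tilde\psi$ consists of $-(1-\Pi)V(t)\tilde\psi$ and four hopping terms across the boundaries of $\Omega$. By Eqs. (D3) and (D5), its norm is at most

$$A\sqrt d\,2^{-d}+CAe^{-c_1d}\le Ce^{-2cd}$$

for some $c>0$. This holds at all times, because $\Psi(t)$ stays in the range of $P$. For $t\le e^{cd}$, Duhamel's formula gives

$$\|\psi(t)-\tilde\psi(t)\|\le C\delta,\qquad\delta=\sqrt\epsilon+e^{-cd}.\tag{D7}$$

The identity (D4) also holds for $\gamma=1_\Omega$. Bounding its commutator by Eq. (D5) and its fourth term by Eq. (D3), we find

$$\|(H_*-E)\chi(t)\|\le C\delta.\tag{D8}$$

For small $\delta$, part (a) follows from Eqs. (D6)–(D8) and Lemma 1(b).

**5. Motion along the edge.** Fix $t$ and put $\Lambda=\ell+\eta|v|t$, with $\ell\ge1$. Choose a smooth function $0\le G\le1$ that equals one on $Y$, vanishes at distance $\Lambda$ or more from $Y$, and obeys $|G^{(n)}|\le C\Lambda^{-n}$ for $n\le3$. With $G_s=G(y-vs)$,

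$$\frac d{ds}\langle\tilde\psi|G_s|\tilde\psi\rangle=\tfrac12\big\langle\tilde\psi\big|\{G_s',\,p/m-v\}\big|\tilde\psi\big\rangle+O(e^{-2cd}).$$

Insert Eq. (D6). The cross terms are $O(\epsilon/\Lambda)$, because Eq. (D8) implies $\|p\chi\|\le C$. The term quadratic in $\xi$ is at most $Cp_c\|\xi\|^2/\Lambda\le C\epsilon/\Lambda$. The remaining term is

$$\Lambda^{-1}\,{\rm Re}\,\langle\chi'|(p/m-v)|\chi\rangle,\qquad\chi'=\Lambda G_s'\chi.$$

Here $\|\chi'\|\le C$. Only $K$ fails to commute with $G_s'$, so $\|(H_*-E)\chi'\|\le C(\delta+1/\ell)$. By Lemma 1(b), the whole derivative is therefore bounded in modulus by $\varrho/\Lambda+Ce^{-2cd}$. The number $\varrho$ depends only on $\delta+1/\ell$ and the fixed data, and tends to zero with $\delta+1/\ell$.

Integrating over $0\le s\le t$ and using Eq. (D7),

$$\langle\psi(t)|G_t|\psi(t)\rangle\ge\langle\psi(0)|G_0|\psi(0)\rangle-\frac{\varrho}{\eta|v|}-C\delta.$$

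Choosing $\epsilon_0$ small, and $d_0$ and $\ell$ large, gives Eq. (15). ∎
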